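# A Dichotomy for Interprocedural Reachability in Flat Integer Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which linear constraints can be iterated in a flat integer program, with or without recursive procedures, while keeping reachability decidable. A class of statements is specified by the linear forms that it bounds, the constants being arbitrary. Each class gives rise to a monoid of linear relations. We show that reachability along bounded expressions is decidable if and only if every element of this monoid has finitely many powers. The decidable side contains octagonal programs, affine programs with the finite monoid property and Petri nets, and is Ackermann-complete as a whole. It rests on a general acceleration theorem: an integer loop whose homogeneous part has finitely many powers can be simulated exactly by a vector addition system. On the other side, any linear relation with infinitely many powers suffices to define multiplication. In particular, no linear form can be added to the octagonal ones without losing decidability.

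## 1 Introduction

This paper locates the boundary of decidability for reachability in flat integer programs. We are given a program with procedures, whose statements are linear constraints between the current values $\mathbf x$ and the next values $\mathbf x'$ of its variables. We are also given a *bounded expression* $\mathbf b=u_0w_1^*u_1\cdots w_d^*u_d$ over these statements. The question is whether the program has an execution whose sequence of statements lies in $\mathbf b$.

The answer depends on the statements allowed under the stars. Two main decidable classes are known. The first consists of the octagonal constraints $\pm z\pm z'\le c$ [11, 7, 9]. The second consists of the guarded affine updates whose matrices have finitely many powers [4, 15]. In both cases the iteration of a loop is definable in Presburger arithmetic. Ganty and Iosif [17], building on their work with Konečný [18], placed the octagonal case in NEXPTIME for programs with arbitrary recursion. These results leave open which other classes are decidable.

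We settle this question for all classes described by templates. A *template* lists linear forms that a statement must bound from both sides, and further forms that it may bound as it likes. A *signature* is any set of templates for statements and procedure calls. If we set the mandatory forms and some of the optional ones to zero, then every loop and every recursive calling context becomes a linear relation. The signature is *tame* when each of these relations has finitely many powers. Our main result (Theorem 1) is:

> Flat reachability over a signature is decidable if and only if the signature is tame.

For finite signatures without calls, tameness is itself decidable. Presburger acceleration cannot reach this boundary, because the iteration of a tame loop need not be semilinear. Our procedure uses vector addition systems instead, in three steps:

1. We prove a Burnside theorem for linear relations. It implies that the homogeneous part of every tame loop, which is a polyhedral cone, has finitely many powers.
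2. We simulate any integer loop with this property by a vector addition system (Theorem 2). This step makes no reference to templates.
3. We rewrite the executions of a recursive program along $\mathbf b$ in terms of finitely many such loops, over two copies of the variables.

As an illustration, consider the loop body
$$x'\ge 0\ \wedge\ x+y\le x'+y'\ \wedge\ 3x'+y'\le 3x+y+1 .$$
Up to one extra item, it converts an arbitrary part of a stock $x$ into between one and three times as much of a stock $y$. It is neither octagonal nor an affine update. Once the constant $1$ is erased, two iterations have the same effect as one. Theorem 2 therefore describes its iteration exactly.

In contrast, the loop $x'=x+y\wedge y'=y$ has infinitely many powers, and it visibly multiplies. The loop $2x'=3x$ also has infinitely many powers, and so does the rotation $5x'=3x-4y\wedge 5y'=4x+3y$, which never changes the norm of the state. We show that each of these, like every linear relation with infinitely many powers, defines multiplication in a flat program.

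Sections 2 and 3 fix the notation and the problem. Section 4 develops the algebraic tools. Section 5 states the main theorem and presents the decision procedure. Section 6 treats undecidability, and Section 7 discusses earlier work. The remaining proofs are in the appendix.

## 2 Preliminaries

Relations are composed from left to right, and $R^0$ is the identity. A relation has *finite order* if it has finitely many distinct powers. If it has $m$ of them, then $R^e$ is idempotent for some $1\le e\le m$. A *linear relation* on $\mathbb Q^n$ is a subspace of $\mathbb Q^n\times\mathbb Q^n$.

A *constraint* over $\mathbf x=(x_1,\dots,x_n)$ is a formula
$$R\ \equiv\ \exists\mathbf h.\ \bigwedge_i\ \ell_i\le f_i(\mathbf x,\mathbf h,\mathbf x')\le r_i ,$$
where the $f_i$ are linear forms with integer coefficients, $\ell_i\in\mathbb Z\cup\{-\infty\}$ and $r_i\in\mathbb Z\cup\{+\infty\}$. All variables range over $\mathbb Z$. We also write $R$ for the relation on $\mathbb Z^n$ that it defines.

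The *cone* of $R$, written $\operatorname{cone}(R)$, is the relation on $\mathbb Q^n$ obtained by replacing every finite bound by $0$ and letting all variables range over $\mathbb Q$. Constraints are composed by conjunction and quantification of the middle state. Thus $\operatorname{cone}(RR')=\operatorname{cone}(R)\operatorname{cone}(R')$.

For a finite set $P$ of vectors, $\mathbb NP$ and $\mathbb Q_{\ge0}P$ denote its nonnegative integer and rational combinations. Projecting the standard description of the integer points of a polyhedron [32, Ch. 16] gives the following.

**Fact 1.** *From a constraint $R$ one can compute finite sets $B,P\subseteq\mathbb Z^{2n}$ with $R=B+\mathbb NP$ and $\operatorname{cone}(R)=\mathbb Q_{\ge0}P$.*

A *vector addition system with states* (VASS) is a finite automaton whose transitions add integer vectors to counters that must remain nonnegative. We let each transition also emit an *output* in $\mathbb Z^m$. A run is accepting if it leads from the initial to the final state with all counters zero at both ends. A *Petri set* is the set of total outputs of the accepting runs of a VASS.

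**Fact 2.** *Semilinear sets are Petri sets. Petri sets are effectively closed under conjunction, disjunction and existential quantification. Their emptiness problem is decidable, and lies in the class* ACKERMANN.

Indeed, semilinear sets need no counters, and closure under union, Cartesian product and integer linear maps is immediate. To force an output coordinate to be $0$, accumulate its positive and negative contributions in two fresh counters, and decrement them together at the end. These operations yield conjunction. Emptiness is VASS reachability [29, 26].

## 3 Interprocedural Flat Reachability over a Signature

**Programs.** We use the model of [17] with general constraints. An *internal* statement $t$ is a letter with a constraint $\rho_t$. A *call* statement $t$ has two letters $\langle t$ and $t\rangle$, with constraints $\rho_{\langle t}$ and $\rho_{t\rangle}$. It also has a *frame* constraint $\phi_t$, which typically says that the call preserves the local variables. A word is *well matched* if its letters $\langle t$ and $t\rangle$ are properly nested brackets.

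An *execution* of a well-matched word $a_1\cdots a_m$ is a sequence of integer states $\xi_0,\dots,\xi_m$ such that

- $(\xi_{i-1},\xi_i)\in\rho_{a_i}$ for all $i$, and
- $(\xi_{i-1},\xi_j)\in\phi_t$ whenever $a_i=\langle t$ is matched by $a_j=t\rangle$.

We write $[\![w]\!]$ for the set of pairs $(\xi_0,\xi_m)$ over all executions of $w$.

A *program* $\mathcal P$ consists of finitely many statements and a context-free language $L(\mathcal P)$ of well-matched words. For $\mathbf b=u_0w_1^*u_1\cdots w_d^*u_d$ with nonempty $w_i$, its *summary* is
$$[\![\mathcal P]\!]_{\mathbf b}=\bigcup_{w\in L(\mathcal P)\cap\mathbf b}[\![w]\!].$$

**Signatures.** A *template* over $\mathbf x$ is a pair $(E,F)$ of finite sets of integer linear forms in $\mathbf x,\mathbf x'$. The forms in $E$ are *mandatory* and those in $F$ are *optional*. An *instance* is a constraint $\bigwedge_{f\in E\cup F}\ell_f\le f\le r_f$ in which both bounds are finite for every $f\in E$. A *face* is an instance that sets all of $E$ and a subset of $F$ to zero, and leaves the other forms unconstrained.

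A *signature* $\mathcal S$ over $\mathbf x$ is a set, possibly infinite, of templates for internal statements and of triples of templates for calls. Besides $\mathbf x$, a program may use any number of integer *auxiliary counters* $\mathbf y$. An *$\mathcal S$-statement* is obtained by instantiating a template, or a triple $(\rho_{\langle t},\rho_{t\rangle},\phi_t)$, of $\mathcal S$. An update $\mathbf y'=\mathbf y+\mathbf c$, with $\mathbf c$ constant, is then conjoined to the constraint of each of its letters. Its frame does not mention $\mathbf y$.

**The problem.** An input of $\mathrm{REACH}(\mathcal S)$ is a pair $(\mathcal P,\mathbf b)$ in which every letter of $w_1,\dots,w_d$ belongs to an $\mathcal S$-statement. The question is whether $[\![\mathcal P]\!]_{\mathbf b}\ne\emptyset$. As in [9], statements outside the stars are unrestricted.

**Pumps.** A *pump* is a pair of words $(p,s)$ such that $ps$ is well matched. An ordinary loop is a pump with $s=\varepsilon$. In a recursive descent, $p$ contains the calls and $s$ the returns.

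Let $\square$ be an internal statement with constraint *true*. We define a constraint $R_{p,s}$ on pairs of states. It relates $(\xi,\xi')$ to $(\eta,\eta')$ if some execution of $p\,\square\,s$ leads from $\xi$ to $\xi'$, and has the states $\eta$ and $\eta'$ just before and after $\square$. The other states of the execution are its quantified variables. By definition $R_{pp',s's}=R_{p,s}R_{p',s'}$, and for every well-matched $w$,
$$(\xi,\xi')\in[\![p^kws^k]\!]\iff\exists(\eta,\eta')\in[\![w]\!].\ \big((\xi,\xi'),(\eta,\eta')\big)\in R_{p,s}^k.\tag{1}$$

A *face pump* of $\mathcal S$ is a pump of $\mathcal S$-statements, without auxiliary counters, all of whose constraints are faces. The cones of the constraints $R_{p,s}$ of face pumps are linear relations on $\mathbb Q^{2n}$, and they form a monoid.

**Definition 1.** A signature is *tame* if every element of this monoid has finite order.

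*Example 1.* Let $F_{\rm oct}$ consist of the forms $z$ and $z\pm z'$ with $z,z'\in\mathbf x\cup\mathbf x'$. The octagonal signature uses the template $(\emptyset,F_{\rm oct})$ for internal statements, calls, returns and frames. It covers the programs of [17]. A face pump is described by equations $z=0$ and $z=\pm z'$, and eliminating a variable by substitution preserves this form. The monoid is therefore finite, and the signature is tame. ■

## 4 Relations of Finite Order

Tameness concerns equations, whereas programs iterate inequalities. This section passes from the former to the latter.

**Linear relations.** The first tool extends the Burnside theorem for matrix semigroups [30, 27] to linear relations.

**Lemma 1.** *Let $X$ be a finite set of linear relations on $\mathbb Q^n$, all of whose products have finite order. Then $X$ generates a finite monoid, whose size is bounded by a primitive recursive function of $n$ and $|X|$.*

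Without procedures this makes tameness a finite condition. Below, faces are read over $\mathbb Q$.

**Proposition 1.** *A signature without calls is tame if and only if every product of its faces has finite order. If the signature is finite, this holds if and only if its faces generate a finite monoid, and it is decidable.*

*Example 2.* Let $\mathcal M$ be a monoid of integer matrices, each with finitely many powers. Take all templates in which $E$ lists the coordinates of $\mathbf x'-M\mathbf x$ for some $M\in\mathcal M$, and $F$ is any finite set of forms in $\mathbf x$. The instances are affine updates with bounded nondeterministic error and arbitrary polyhedral guards.

A product of faces is a matrix $M\in\mathcal M$ restricted to a subspace $D$. Its $k$-th power is $M^k$ restricted to $\bigcap_{i<k}M^{-i}D$. This chain of subspaces stabilises, so the signature is tame. ■

*Example 3.* Let $E=\emptyset$, and let $F$ consist of the forms $x_i$, $x_i'$, $x_i'-x_i$ and $\sum_i(x_i'-x_i)$. The instances describe buffers that exchange unbounded amounts under individual and global rate limits.

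Along a sequence of steps, the values of these forms are exactly the arc values of the circulations in a directed graph. Setting a form to zero deletes an arc. Circulations are spanned by cycles, so every product of faces is spanned by vectors with entries in $\{0,\pm1\}$. The signature is tame. ■

**Cones.** Each extreme ray of an unfolded loop is cut out by a sequence of faces. Hence finitely many products of faces leave only finitely many possibilities for the powers of a cone.

**Lemma 2.** *Let $\mathcal S$ be tame and let $(p,s)$ be a pump of $\mathcal S$-statements. Then $\operatorname{cone}(R_{p,s})$ has finite order. Its number of powers is bounded by a primitive recursive function of the size of the pump, independent of $\mathcal S$.*

A cone of finite order has an idempotent power. The next lemma says that a transition of an idempotent cone can be suspended in an intermediate state for any number of steps.

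**Lemma 3.** *Let $D\subseteq\mathbb Q^n\times\mathbb Q^n$ be a polyhedral cone with $DD=D$. For every $(g,g')\in D$ there is $f\in\mathbb Q^n$ such that $(g,f)$, $(f,f)$ and $(f,g')$ belong to $D$.*

## 5 A Decision Procedure for $\mathrm{REACH}(\mathcal S)$

The procedure has three stages. First, it rewrites the well-matched words of $\mathbf b$ as finitely many terms built from iterated pumps. Second, it computes for each pump a VASS that describes all its powers. Third, it combines these VASS with the remaining statements and with the condition $w\in L(\mathcal P)$, and tests the result for emptiness. Together with the converse in Section 6, this yields our main result.

**Theorem 1.** *Let $\mathcal S$ be a signature.*

1. *If $\mathcal S$ is tame, then $\mathrm{REACH}(\mathcal S)$ is decidable, and $[\![\mathcal P]\!]_{\mathbf b}$ is effectively a Petri set. A single algorithm, of Ackermannian complexity, serves all tame signatures.*
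2. *If $\mathcal S$ is not tame, then $\mathrm{REACH}(\mathcal S)$ is undecidable.*

### 5.1 A Single Loop

**Theorem 2.** *Let $R$ be a constraint whose cone has finite order.*

1. *The set $\{(k,u,v)\mid (u,v)\in R^k\}$ is a Petri set. A VASS for it can be built in time primitive recursive in the size of $R$ and the number of powers of its cone.*
2. *The set of states from which $R$ has an infinite run is effectively semilinear.*

We describe the construction. Choose $e\ge1$ such that $D=\operatorname{cone}(R)^e$ is idempotent, and let $S=R^e$. By Fact 1, $S=B_0+\mathbb NP$, where $P=\{(g_1,g_1'),\dots,(g_m,g_m')\}$ generates $D$. Lemma 3 provides a vector $f_i$ for each $(g_i,g_i')$.

Choose an integer $c\ge1$ such that $c(g_i,f_i)$, $c(f_i,f_i)$ and $c(f_i,g_i')$ lie in $\mathbb NP$ for all $i$. Let $M$, $M'$ and $N$ be the integer matrices with columns $cg_i$, $cg_i'$ and $cf_i$, respectively. Let
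$$B=B_0+\Big\{\textstyle\sum_i r_i(g_i,g_i')\ \Big|\ r_i\in\{0,\dots,c-1\}\Big\}.$$
Then
$$S=\{(b+M\nu,\ b'+M'\nu)\mid (b,b')\in B,\ \nu\in\mathbb N^m\}.\tag{2}$$
Moreover, for every $\nu\in\mathbb N^m$, the relation $S$ is closed under adding each of
$$(M\nu,M'\nu),\qquad (M\nu,N\nu),\qquad (N\nu,N\nu),\qquad (N\nu,M'\nu).\tag{3}$$

Think of $\nu$ as a multiset of tokens. Formula (2) requires all tokens started by a step to be finished by that same step. A VASS cannot enforce this, since it amounts to a zero test. Property (3) makes the test unnecessary, because an unfinished token can wait in the corresponding column of $N$.

A *schedule* of length $j\ge1$ consists of pairs $(b_1,b_1'),\dots,(b_j,b_j')\in B$ and vectors $\beta_0,\dots,\beta_{j-1},\alpha_1,\dots,\alpha_j\in\mathbb N^m$. The $\beta_t$ count started tokens and the $\alpha_t$ count finished ones. We require:

- **(a)** $b_t'+M'\alpha_t=b_{t+1}+M\beta_t$ for $1\le t<j$;
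- **(b)** $\omega_t:=\sum_{i<t}\beta_i-\sum_{i\le t}\alpha_i\ge0$ for $1\le t\le j$, and $\omega_j=0$.

Its *endpoints* are $b_1+M\beta_0$ and $b_j'+M'\alpha_j$. An *infinite schedule* satisfies (a) and $\omega_t\ge0$ for all $t\ge 1$, and starts at $b_1+M\beta_0$.

**Lemma 4.** *For $j\ge1$, we have $(u,v)\in S^j$ if and only if $u,v$ are the endpoints of a schedule of length $j$. The relation $S$ has an infinite run from $u$ if and only if some infinite schedule starts at $u$.*

The solutions of (a) form a semilinear set, and (b) is the nonnegativity condition of a VASS. Theorem 2 follows from these two observations (Appendix B.2).

The theorem also applies to some programs that are not flat.

**Corollary 1.** *Consider a control-flow graph in which each edge $e$ carries a constraint $A(\mathbf x,\mathbf x')\le\mathbf c_e$, with the same integer matrix $A$ on all edges. If the cone $A(\mathbf x,\mathbf x')\le0$ has finite order, then the reachability relation is effectively a Petri set.*

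### 5.2 The General Case

*Terms* are generated by
$$\tau\ ::=\ \varepsilon\ \mid\ t\ \mid\ \tau\tau\ \mid\ \langle t\ \tau\ t\rangle\ \mid\ (p,s)^*[\tau],$$
where $(p,s)$ is a pump, and $t$ is internal in the second case. The term $(p,s)^*[\tau]$ denotes the words $p^kws^k$ with $k\ge0$ and $w$ denoted by $\tau$. Choosing one exponent per star gives a vector $\mathbf k$ and a word $\tau(\mathbf k)$.

**Lemma 5.** *From $\mathbf b$ one can compute, in primitive recursive time, finitely many terms that together denote exactly the well-matched words of $\mathbf b$. Their pumps use only letters of $w_1,\dots,w_d$.*

*Example 4.* The running example of [17] has its executions in $(t_1\langle t_2)^*\,t_4\,(t_2\rangle t_3)^*$. The well-matched words of this expression are denoted by the single term $(t_1\langle t_2,\ t_2\rangle t_3)^*[t_4]$. ■

By (1), the semantics of a term is an existential conjunction of linear constraints and powers of pumps. Lemma 2 and Theorem 2 turn these powers into Petri sets, which gives Theorem 1(1).

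The next lemma shows that an algorithm for all tame signatures cannot avoid the cost of VASS reachability.

**Lemma 6.** *With the tame signature as part of the input, reachability is Ackermann-hard, already without calls and with a single star. Moreover, the summary of such an input need not be semilinear.*

## 6 Signatures That Are Not Tame

Fix a face pump $(p,s)$ such that the cone of $R=R_{p,s}$ has infinite order. An *$R$-formula* is an existentially quantified conjunction of linear inequalities and atoms $(\mathbf u,\mathbf v)\in R^k$. Here $\mathbf u$, $\mathbf v$ and $k\ge0$ are integer variables. A flat program can check the atoms of such a formula one after the other.

**Lemma 7.** *Satisfiability of $R$-formulas reduces to $\mathrm{REACH}(\mathcal S)$.*

**Lemma 8.** *The relation $c=ab$ on positive integers is defined by an $R$-formula.*

For Lemma 8 we extract from the cone of $R$ a matrix of infinite order. If all its eigenvalues are roots of unity, it multiplies as the loop $x'=x+y\wedge y'=y$ does. Otherwise we take an eigenvalue $\lambda$ that is not a root of unity, and use the congruence
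$$\lambda^{ak}-1\equiv a(\lambda^k-1)\pmod{(\lambda^k-1)^2}.$$
It lets us verify $c=ab$ modulo $\lambda^k-1$. Some care is needed, since $\lambda$ need not be an algebraic integer and all its conjugates may have modulus $1$.

The two lemmas reduce Hilbert's tenth problem over the positive integers [28] to $\mathrm{REACH}(\mathcal S)$. This proves Theorem 1(2). It also gives a precise sense in which the two classical classes are optimal.

**Corollary 2.** *The following hold already for programs without calls.*

1. *Let $f$ be a linear form that is not a rational multiple of a form in $F_{\rm oct}$. Then reachability is undecidable for the template $(\emptyset,F_{\rm oct}\cup\{f\})$.*
2. *Let $\mathcal M$ be a finite set of integer matrices. Reachability for the signature of updates $\mathbf x'=M\mathbf x+\mathbf c$, with $M\in\mathcal M$, is decidable if and only if $\mathcal M$ generates a finite monoid.*

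*Remark 1.* The dichotomy relies on the fact that a template allows each of its forms to be bounded from both sides. For an individual loop, the converse of Theorem 2 fails. The cone of $0\le x'\le 2x$ has infinite order, yet its powers $0\le v\le 2^ku$ form a Petri set, by the weak doubling of [21].

## 7 Related Work

Presburger acceleration is due to Boigelot [4] and to Finkel and Leroux [15] for affine loops, to Comon and Jurski [11] for difference bounds, and to Bozga, Gîrlea and Iosif [7] for octagons. Finkel and Leroux also allow non-convex guards, which we do not consider. Bozga, Iosif and Konečný treat these classes uniformly as periodic relations [8], and compute their non-termination preconditions [10]. Theorem 2(2) extends the semilinearity of those preconditions to all cones of finite order. Boigelot, Herbreteau and Mainz [6] accelerate related transformations of hybrid automata. Boigelot [5] characterises the linear maps whose iteration preserves recognisability, which is a question of definability rather than decidability.

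Flat reachability is NP-complete for octagons [9] and $\Sigma_2^P$-complete for affine loops with the finite monoid property [22]. Recursion was added in [18, 17]. Our procedure enlarges the decidable class, and does not improve the NEXPTIME bound of [17] for octagonal programs. Without bounded expressions, reachability is decidable for pushdown VASS [20].

Ben-Amram, Genaim and Masud [1] simulate Petri nets by integer loops, and Lemma 6 uses this idea. Termination of unrestricted integer constraint loops was recently proved undecidable [2, 13]. These proofs construct particular hard loops, whereas Theorem 1(2) must work with whichever relation of infinite order is given. For affine integer VASS, which have arbitrary control flow but no guards, finiteness of the monoid is not necessary for decidability [3].

Several of our tools have classical antecedents.

- Templates with unknown constants are familiar from abstract interpretation [33].
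- The induction on rank in Lemma 1 follows arguments known for matrix semigroups. For the finiteness theorems in that setting, see [30, 27].
- The averaging in Lemma 3 resembles the way Leike and Heizmann [24] obtain a fixed point from a bounded run.
- Lemma 5 is a well-matched version of the structure theorem of Ginsburg and Spanier [19].
- The congruence in Lemma 8 is a standard device in work on Hilbert's tenth problem. Following Denef [14], Pheidas [31] proved the existential undecidability of addition with the relation $\exists k.\,v=p^ku$, for a prime $p$.

We leave open whether tameness is decidable for finite signatures with calls. The algorithm of Theorem 1 does not need to test it.

# Appendix

Appendix A proves the results on relations of finite order. Appendix B covers the decision procedure, and Appendix C covers undecidability.

## A From Linear Relations to Cones

### A.1 Proof of Lemma 1

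For a linear relation $L$ and a point or set $Z$, write $ZL$ for the image of $Z$ under $L$. Let $\operatorname{dom}L$ and $\operatorname{im}L$ be the two projections of $L$, and let $\ker L=\{x\mid(x,0)\in L\}$. The map $x\mapsto xL$ induces an isomorphism from $\operatorname{dom}L/\ker L$ onto $W_L:=\operatorname{im}L/0L$. Call $\dim W_L$ the *rank* of $L$.

For linear relations $L$ and $L'$ we have
$$\ker L\subseteq\ker LL'\subseteq\operatorname{dom}LL'\subseteq\operatorname{dom}L,\qquad 0L'\subseteq 0LL'\subseteq\operatorname{im}LL'\subseteq\operatorname{im}L' .$$
So the rank of a product is at most that of each factor. If $L$, $L'$ and $LL'$ have the same rank, then the first and last inclusions of each chain are equalities. In that case $W_{LL'}=W_{L'}$. Moreover, $Z\mapsto ZL'$ is an isomorphism $W_L\to W_{L'}$, because it sends $xL$ to $xLL'$ for each $x\in\operatorname{dom}L$.

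Let $\Gamma_r$ consist of the identity and the products of elements of $X$ that have rank at least $r$. Then $|\Gamma_{n+1}|=1$. We bound $|\Gamma_r|$ in terms of $|\Gamma_{r+1}|$.

Let $Y$ be the set of elements of $\Gamma_{r+1}X$ of rank $r$. A *chain* is a sequence $L_1,\dots,L_m$ in $Y$ such that each $L_iL_{i+1}$ has rank $r$. Given a product of generators of rank $r$, repeatedly cut off its shortest nonempty prefix of rank $r$. This writes it as the product of a chain followed by an element of $\Gamma_{r+1}$.

A chain induces the isomorphism $Z\mapsto ZL_2\cdots L_m$ from $W_{L_1}$ to $W_{L_m}$. The product of the chain is determined by $L_1$, $L_m$ and this isomorphism.

Fix $L\in Y$. The chains from $L$ to $L$ induce a submonoid of $\mathrm{GL}(W_L)$. Each of its elements has finite order, since $L_2\cdots L_m$ does. It is therefore a torsion subgroup of $\mathrm{GL}_r(\mathbb Q)$. Such a group has bounded exponent, so it is finite by Burnside's theorem. It then embeds in $\mathrm{GL}_r(\mathbb Z/3)$ by Minkowski's lemma, and has at most $3^{n^2}$ elements.

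Suppose $L$ occurs more than $3^{n^2}$ times in a chain. Then the segment between two of its occurrences induces the identity, and can be removed without changing the product. Hence chains of length at most $3^{n^2}|Y|$ suffice, and
$$|\Gamma_r|\le|\Gamma_{r+1}|\,(|Y|+1)^{3^{n^2}|Y|},\qquad |Y|\le|\Gamma_{r+1}|\,|X| .$$
The monoid generated by $X$ is $\Gamma_0$. ∎

### A.2 Proof of Proposition 1

Without calls, the cone of a face pump $(p,s)$ is the direct product of two relations. One is the product of the faces in $p$, and the other is the converse of the product of the faces in $s$. It has finite order exactly when both do. This proves the first claim.

The second claim follows from Lemma 1. To decide the condition, generate the monoid until it is closed under multiplication or exceeds the bound of that lemma. ∎

### A.3 Proof of Lemma 2

The cone acts as the identity on the auxiliary counters, independently of $\mathbf x$, so we may ignore them. Let $C=\operatorname{cone}(R_{p,s})$.

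Consider the forms that carry a finite bound in the constraints of the pump, treating each occurrence separately. Set the mandatory ones and any subset of the others to zero, and drop the rest. This gives a face pump. Let $X$ be the set of cones of the face pumps obtained in this way. Its size is at most exponential in that of $(p,s)$.

Products of elements of $X$ are again cones of face pumps, so they have finite order. By Lemma 1, they form a finite monoid $\Gamma$ of primitive recursively bounded size.

Fix $k\ge1$. Then $C^k=\pi(U)$, where $U$ is the polyhedral cone defined by $k$ consecutive copies of the homogeneous system, and $\pi$ keeps the first and last states. Let $U_0$ be the lineality space of $U$. We use the structure of polyhedral cones [32, Ch. 8]:

- $U$ is the sum of $U_0$ and its minimal proper faces, in the polyhedral sense. Each of these has the form $U_0+\mathbb Q_{\ge0}g$.
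- The subspace $U_0+\mathbb Qg$ is defined by setting to zero the bounded forms that vanish on $g$, and dropping the others.
- $U_0$ is defined by setting all bounded forms to zero.

Mandatory forms vanish on all of $U$. Therefore $\pi(U_0)$ and $\pi(U_0+\mathbb Qg)$ belong to $\Gamma$.

If these two subspaces coincide, then $\pi(U_0+\mathbb Q_{\ge0}g)$ equals both. Otherwise it is one of the two half-spaces of the second that are bounded by the first. So $C^k$ is a sum of members of a family of at most $2|\Gamma|^2$ cones, and this family does not depend on $k$. Hence $C$ has at most $2^{2|\Gamma|^2}$ distinct positive powers. ∎

### A.4 Proof of Lemma 3

Let $Z$ be the set of pairs $(z,z')$ such that $(g,z)$, $(z,z')$ and $(z',g')$ belong to $D$. It is a rational polyhedron. Since $D=D^3$, it contains some pair $(y,y')$.

For each $m\ge1$, the equality $D=D^m$ gives points $y=y_0,\dots,y_m=y'$ with all $(y_i,y_{i+1})\in D$. By transitivity, every $(y_i,y_{i+1})$ lies in $Z$. So does their average $(z,z')$, which satisfies $z'-z=(y'-y)/m$.

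The set $\{z'-z\mid(z,z')\in Z\}$ is a rational polyhedron, and is therefore closed. It contains points arbitrarily near $0$, so it contains $0$. Thus $Z$ contains a pair $(f,f)$. ∎

## B Correctness of the Decision Procedure

### B.1 Proof of Lemma 4

Given a run of $S$, use (2) to write its $t$-th step as $(b_t+M\nu_t,\ b_t'+M'\nu_t)$. Setting $\beta_{t-1}=\alpha_t=\nu_t$ gives a schedule with the same endpoints and with all $\omega_t=0$.

Conversely, take a schedule and put $\omega_0=0$. Define
$$\xi_t=b_{t+1}+M\beta_t+N\omega_t\quad(0\le t<j),\qquad \xi_t=b_t'+M'\alpha_t+N\omega_t\quad(1\le t\le j).$$
By (a), the two definitions agree where both apply. By (b), $\xi_0$ and $\xi_j$ are the endpoints.

Fix $t\ge1$. We have $\omega_{t-1}+\beta_{t-1}=\omega_t+\alpha_t$. Taking the minimum coordinatewise, let
$$\nu_1=\min(\beta_{t-1},\alpha_t),\quad \nu_2=\beta_{t-1}-\nu_1,\quad \nu_4=\alpha_t-\nu_1,\quad \nu_3=\omega_{t-1}-\nu_4=\omega_t-\nu_2 .$$
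In each coordinate one of $\nu_2,\nu_4$ vanishes, so $\nu_3\ge0$. Then
$$(\xi_{t-1},\xi_t)=(b_t,b_t')+(M\nu_1,M'\nu_1)+(M\nu_2,N\nu_2)+(N\nu_3,N\nu_3)+(N\nu_4,M'\nu_4),$$
which belongs to $S$ by (2) and (3).

Both directions apply unchanged to infinite runs and infinite schedules. ∎

### B.2 Proof of Theorem 2

The exponent $e$ is found by computing the powers of the cone. The vectors $f_i$ and the integer $c$ are found by linear programming.

For any two elements of $B$, the solutions $(\alpha,\beta)\in\mathbb N^{2m}$ of equation (a) form a computable set $B'+\mathbb NP'$, where $B',P'\subseteq\mathbb N^{2m}$ are finite. We build a VASS with two vectors of $m$ counters, *old* and *new*, and with outputs $(j,u,v)$. Its control state stores the current element of $B$. It works in three phases.

- **Start.** Choose $(b_1,b_1')\in B$, add $b_1$ to $u$, and add $1$ to $j$. Then, any number of times, increment some $\mathit{old}_i$ and add the $i$-th column of $M$ to $u$.
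- **Round**, performed any number of times. Choose the next element of $B$ and add $1$ to $j$. Apply one element of the corresponding $B'$ and any number of elements of $P'$. Here, applying $(\alpha,\beta)$ subtracts $\alpha$ from *old* and adds $\beta$ to *new*. Finally, move any number of tokens from each $\mathit{new}_i$ to $\mathit{old}_i$.
- **End.** Add the current $b'$ to $v$. Then, any number of times, decrement some $\mathit{old}_i$ and add the $i$-th column of $M'$ to $v$.

A schedule yields an accepting run: move all tokens at the end of every round. Before round $t$ we then have $\mathit{old}=\omega_{t-1}+\beta_{t-1}\ge\alpha_t$, so the round can be executed.

Conversely, consider an accepting run with $j-1$ rounds. Let $\beta_0$ be the vector produced at the start, $(\alpha_t,\beta_t)$ the total applied in round $t$, and $\alpha_j$ the vector consumed at the end. Equation (a) holds by construction. In round $t$, *old* does not increase until all of $\alpha_t$ has been subtracted. So the counter values before that round satisfy
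$$\alpha_t\le\mathit{old}\le\mathit{old}+\mathit{new}=\omega_{t-1}+\beta_{t-1},$$
which gives $\omega_t\ge0$. Acceptance gives $\omega_j=0$.

By Lemma 4, the VASS defines $\{(j,u,v)\mid j\ge1,\ (u,v)\in S^j\}$. Since $R^{ej+r}=S^jR^r$ for $0\le r<e$, part 1 follows from Fact 2. All these computations are primitive recursive in $e$ and the size of $R$.

For part 2, note that $R$ and $S$ have infinite runs from the same states. The argument above matches infinite schedules with runs of the VASS that perform infinitely many rounds. We use a theorem of Valk and Jantzen [23]. For a given state and a given set of transitions, the counter vectors from which some run takes these transitions infinitely often form an upward closed set, whose minimal elements are computable.

Thus, for each $(b_1,b_1')\in B$, the vectors $\beta_0$ that begin an infinite schedule form an effectively semilinear set. The required set is the union of their images under $\beta_0\mapsto b_1+M\beta_0$. ∎

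### B.3 Proof of Corollary 1

Number the vertices, add a variable $q$, and quantify one variable $s_e$ for each edge. One step of the program is the single constraint
$$0\le s_e\le1,\quad \sum_e s_e=1,\quad q=\sum_e \mathrm{src}(e)\,s_e,\quad q'=\sum_e\mathrm{tgt}(e)\,s_e,\quad A(\mathbf x,\mathbf x')\le\sum_e s_e\mathbf c_e .$$
Its cone is $q=q'=0\wedge A(\mathbf x,\mathbf x')\le0$, which has finite order. Apply Theorem 2. ∎

### B.4 Proof of Lemma 5

At first we ignore the names of the brackets, in words as well as in terms and pumps. The *height* $h(w)$ is the number of opening letters of $w$ minus the number of closing ones. A word is *balanced* if it has height $0$ and all its prefixes have nonnegative height.

We manipulate finite unions of expressions $v_0z_1^*v_1\cdots z_e^*v_e$. The $v_i$ may contain terms, which we treat as letters of height $0$. The $z_i$ are always conjugates of powers of the original starred words, which gives the last claim of the lemma.

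*Normalisation.* Write a starred word as $yz$, where $y$ is a prefix of least height, and apply
$$(yz)^*=\{\varepsilon\}\cup y(zy)^*z.\tag{4}$$
Every prefix of $zy$ has height at least $\min(0,h(zy))$. If $h(zy)=0$, then $zy$ is balanced, and we replace its star by the term $(zy,\varepsilon)^*[\varepsilon]$.

Next, use $z^*=\bigcup_{r<m}z^r(z^m)^*$ to give all remaining starred words height $\pm H$, for a common $H>0$. Each of them is now of one of two kinds:

- *rising*: it has height $H$, and all its prefixes have height $\ge0$;
- *falling*: it has height $-H$, and all its prefixes have height $\ge-H$.

*Removing a star.* Suppose the expression has a factor $p^*vs^*$, where $p$ is rising, $s$ is falling, and $v$ has no star outside terms.

We first arrange that $H$ divides $h(v)$. Let $r\in\{0,\dots,H-1\}$ be the residue of $h(v)$ modulo $H$. Write $s=s's''$, where $s'$ is the shortest prefix of height $-r$. Then $s''s'$ is falling. Apply (4) to $s^*$. The alternative $\varepsilon$ has fewer stars. In the other alternative, $v$ is replaced by $vs'$, whose height is divisible by $H$.

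Now choose $a$ with $aH\ge|v|$, and put $b=a+h(v)/H\ge0$. The word $p^avs^b$ is balanced, so $\tau=(p,s)^*[p^avs^b]$ is a term. We have
$$p^*vs^*=\bigcup_{i<a}p^ivs^*\ \cup\ \bigcup_{i<b}p^*vs^i\ \cup\ p^*\tau\ \cup\ \tau s^* ,$$
and every alternative has fewer stars outside terms.

If stars remain but there is no such factor, then all falling stars precede all rising ones. If the first star is falling, a balanced word repeats it at most $|v_0|$ times. Otherwise the last star is rising, and a balanced word repeats it at most $|v_e|$ times. In either case we replace that star by a finite union.

After at most $d$ levels of this recursion, no star remains outside terms. We keep the balanced results, each of which is a term. Every level takes elementary time.

*Restoring names.* Each matched pair of letters in $\tau(\mathbf k)$ is either an explicit pair of brackets in $\tau$, or a copy of a matched pair of $ps$ for one of its pumps $(p,s)$. Replace $(p,s)^*[\tau']$ by $\tau'$ whenever $ps$ has mismatched names. Discard the terms with a mismatched explicit pair. The remaining terms denote exactly the well-matched words of $\mathbf b$. ∎

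### B.5 Proof of Theorem 1(1)

Let $\tau$ be one of the terms given by Lemma 5. By induction on $\tau$, using (1) for the stars, the condition $(\xi,\xi')\in[\![\tau(\mathbf k)]\!]$ is an existential conjunction of linear inequalities and atoms $(\mathbf u,\mathbf v)\in R_{p,s}^{k_i}$. The pumps consist of $\mathcal S$-statements. By Lemma 2 and Theorem 2, each atom defines a Petri set, computable in primitive recursive time.

The word $\tau(\mathbf k)$ has the form $v_0z_1^{l_1}v_1\cdots z_e^{l_e}v_e$, where each $l_i$ is a component of $\mathbf k$. Consider the vectors $(l_1,\dots,l_e)$ for which such a word lies in $L(\mathcal P)$. They form the Parikh image of a rational transduction of $L(\mathcal P)$. By Parikh's theorem, $\{\mathbf k\mid\tau(\mathbf k)\in L(\mathcal P)\}$ is therefore effectively semilinear.

Conjoin the two conditions, quantify $\mathbf k$, and take the union over all $\tau$. By Fact 2 this gives a VASS for $[\![\mathcal P]\!]_{\mathbf b}$. The construction takes primitive recursive time and never consults $\mathcal S$. The final emptiness test is in ACKERMANN. ∎

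### B.6 Proof of Lemma 6

Take a vector addition system with actions $\mathbf a_1,\dots,\mathbf a_m$, and use the variables $\mathbf x$ and $s_1,\dots,s_m$. The mandatory forms are the $s_j$, their sum, and the coordinates of $\mathbf x'-\mathbf x-\sum_js_j\mathbf a_j$. The optional forms are the $x_i'$. One step of the system is the instance
$$0\le s_j\le1,\qquad \textstyle\sum_js_j=1,\qquad \mathbf x'=\mathbf x+\sum_js_j\mathbf a_j,\qquad \mathbf x'\ge0 .$$

A face says that $\mathbf s=0$, that $\mathbf x'=\mathbf x$, and that some coordinates of $\mathbf x$ vanish. It leaves $\mathbf s'$ free. These finitely many relations are closed under composition, so the signature is tame by Proposition 1.

Put this instance under a star, between two statements that fix the source and the target. Reachability in vector addition systems is Ackermann-hard [12, 25]. If the target is left free, the summary need not be semilinear [21]. ∎

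## C Undecidability

### C.1 Proof of Lemma 7

Make each variable of the formula an auxiliary counter that no statement changes. Its initial value is arbitrary. Add two more counters $c_1$ and $c_2$. Give every occurrence of a statement in $ps$ its own name. Let the first letter of $p$ increment $c_1$, and let the first letter of $s$ increment $c_2$.

For an atom $((\xi,\xi'),(\eta,\eta'))\in R^k$, use the block $t_1\,p^*\,t_2\,s^*\,t_3$, with three fresh internal statements:

- $t_1$ sets $\mathbf x'=\xi$ and $c_1'=c_2'=0$;
- $t_2$ checks $\mathbf x=\eta$, sets $\mathbf x'=\eta'$, and preserves $c_1$ and $c_2$;
- $t_3$ checks $\mathbf x=\xi'$ and $c_1=c_2=k$.

If $p$ or $s$ is empty, omit its star and the test of its counter. They are not both empty, since the cone of $R$ has infinite order.

Concatenate the blocks, and append a statement that checks the linear inequalities. Let the program generate all well-matched words.

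In any execution, the counters force both stars of a block to be taken exactly $k$ times. Each block is then well matched on its own, and by (1) it can be executed exactly when its atom holds. Hence the summary is nonempty if and only if the formula is satisfiable. ∎

### C.2 Proof of Lemma 8

Let $L=\operatorname{cone}(R)$. The constraint $R$ consists of homogeneous equations. Hence each $R^k$ is an additive subgroup of $L^k$, and every element of $L^k$ has a positive integer multiple in $R^k$.

**Extracting a matrix.** Apply Kronecker's classification of pairs of linear maps [16, Ch. XII] to the two projections $L\to\mathbb Q^{2n}$. It splits $\mathbb Q^{2n}$, and $L$ with it, into a direct sum. On one summand $V$, the relation is the graph of an automorphism $T$. Every other summand has a basis $e_1,\dots,e_m$ in which the relation is spanned by the pairs $(e_i,e_{i+1})$, possibly together with $(0,e_1)$, $(e_m,0)$ or both.

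On a summand of the second kind, the powers of the relation are eventually constant. So $T$ has infinite order. Moreover,
$$\text{for }u,v\in V,\qquad (u,v)\in L^k\iff v=T^ku.\tag{5}$$

**Case 1: all eigenvalues of $T$ are roots of unity.** Some power $T^e$ is unipotent and differs from the identity. So there are $w_0\neq0$ and $w_1$ in $V$ with $T^ew_1=w_1+w_0$ and $T^ew_0=w_0$. Scale both by a common factor so that $(w_1,w_1+w_0)$ and $(w_0,w_0)$ lie in $R^e$. We claim that
$$c=ab\iff(bw_1,\ bw_1+cw_0)\in R^{ea}.$$
The implication from right to left follows from (5). For the converse, the points $bw_1+ibw_0$ with $0\le i\le a$ form a run of $R^e$.

**Case 2: some eigenvalue $\lambda$ is not a root of unity.** Let $K=\mathbb Q(\lambda)$, let $d$ be its degree, and let $\mathcal O$ be its ring of integers. A variable ranging over $\mathcal O$ stands for $d$ integer variables, its coordinates in a fixed integral basis. Below, "definable" means definable by an $R$-formula.

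*Step 1: the relation $v=\lambda^ku$ is definable for $u,v\in\mathcal O$.* Choose a nonzero $w\in V$ annihilated by the minimal polynomial of $\lambda$ evaluated at $T$. Then $\iota(g(\lambda))=g(T)w$ defines an injective $\mathbb Q$-linear map $\iota\colon K\to V$ with $\iota(\lambda u)=T\iota(u)$. Scale $w$ so that $(\iota(u),\iota(\lambda u))\in R$ for all $u$ in the integral basis, and hence for all $u\in\mathcal O$.

If $(\iota(u),\iota(v))\in R^k$, then $v=\lambda^ku$ by (5). Conversely, suppose that $u$ and $v=\lambda^ku$ lie in $\mathcal O$. For $0<i<k$, the element $\lambda^iu$ is integral, because $(\lambda^iu)^k=u^{k-i}v^i$. So the points $\iota(\lambda^iu)$ form a run of $R$ from $\iota(u)$ to $\iota(v)$.

*Step 2: the moduli.* Let $\mathfrak q=\{u\in\mathcal O\mid\lambda u\in\mathcal O\}$ be the denominator ideal of $\lambda$. For $u\in\mathcal O$, we have $\lambda^ku\in\mathcal O$ exactly when $u\in\mathfrak q^k$. Let $\mathcal O'$ be the ring of elements of $K$ that are integral at every prime not dividing $\mathfrak q$. It contains $\lambda$.

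For $k\ge1$, put $\delta_k=\lambda^k-1\ne0$ and $\mathfrak m_k=\delta_k\mathfrak q^k$. At a prime dividing $\mathfrak q$, the element $\delta_k$ has the same valuation as $\lambda^k$, so $\mathfrak m_k$ has valuation $0$. At any other prime, $\mathfrak m_k$ has the valuation of $\delta_k$, which is nonnegative. Hence $\mathfrak m_k$ is an ideal of $\mathcal O$ coprime to $\mathfrak q$, and
$$\mathfrak m_k=\mathcal O\cap\delta_k\mathcal O',\qquad \mathfrak m_k^2=\mathcal O\cap\delta_k^2\mathcal O'.\tag{6}$$

The relation $z\in\mathfrak m_k^2$ is definable. It says that $z=u_2-2u_1+u_0$ for some $u_0,u_1,u_2\in\mathcal O$ with $u_1=\lambda^ku_0$ and $u_2=\lambda^ku_1$.

*Step 3: the congruence.* For positive integers $k,m,a$, define
$$\Phi(k,m,a)\ :\iff\ \delta_m\equiv a\,\delta_k\pmod{\delta_k^2\mathcal O'} .$$
We claim that $\Phi(k,m,a)$ holds exactly when there are $u,u',v,v'\in\mathcal O$ with
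$$u'=\lambda^mu,\qquad v'=\lambda^kv,\qquad u-1\in\mathfrak m_k^2,\qquad v-a\in\mathfrak m_k^2,\qquad (u'-u)-(v'-v)\in\mathfrak m_k^2 .$$
The last expression equals $\delta_mu-\delta_kv$. So these conditions imply $\Phi$, by reduction modulo $\delta_k^2\mathcal O'$.

Conversely, assume $\Phi$. The Chinese remainder theorem gives $u\in\mathfrak q^m$ and $v\in\mathfrak q^k$ with $u\equiv1$ and $v\equiv a$ modulo $\mathfrak m_k^2$. Then $\delta_mu-\delta_kv$ lies in $\mathcal O\cap\delta_k^2\mathcal O'$, which is $\mathfrak m_k^2$ by (6). This proves the claim, so $\Phi$ is definable.

*Step 4: multiplication modulo $\mathfrak m_k$.* Define
$$\Psi(k,a,b,c)\ :\iff\ \exists m,m'\ge1.\ \Phi(k,m,a)\wedge\Phi(m,m',b)\wedge\Phi(k,m',c).$$
Expanding $(1+\delta_k)^a$ shows that $\Phi(k,ak,a)$ always holds. So if $c=ab$, then $\Psi$ holds for every $k\ge1$, with $m=ak$ and $m'=abk$.

Conversely, assume $\Psi$. Its first conjunct gives $\delta_m\in\delta_k\mathcal O'$, so all three congruences hold modulo $\delta_k^2\mathcal O'$. Thus
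$$c\,\delta_k\equiv\delta_{m'}\equiv b\,\delta_m\equiv ab\,\delta_k\pmod{\delta_k^2\mathcal O'} .$$
Dividing by $\delta_k$ and using (6), we obtain $ab-c\in\mathfrak m_k$.

*Step 5: some modulus is large.* Let $\sigma$ range over the $d$ embeddings of $K$ into $\mathbb C$, and let $\mathrm N$ denote the norm of an ideal. Then
$$\mathrm N(\mathfrak m_k)=\mathrm N(\mathfrak q)^k\prod_\sigma|\sigma(\lambda)^k-1| .$$
Put $\theta=\mathrm N(\mathfrak q)\prod_\sigma\max(1,|\sigma(\lambda)|)$. If $\theta=1$, then $\lambda$ is a nonzero algebraic integer whose conjugates all have modulus at most $1$. By Kronecker's theorem it would be a root of unity. So $\theta>1$.

Choose $0<\epsilon\le1/2$ such that $|\sigma(\lambda)^j-1|\ge4\epsilon$ for all $\sigma$ and all $1\le j\le d$. Call $k$ *bad* for $\sigma$ if $|\sigma(\lambda)^k-1|<\epsilon$. If $k$ and $k+j$ were both bad for $\sigma$, with $1\le j\le d$, we would have
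$$|\sigma(\lambda)^j-1|=\frac{|\sigma(\lambda)^{k+j}-\sigma(\lambda)^k|}{|\sigma(\lambda)^k|}<\frac{2\epsilon}{1/2}=4\epsilon ,$$
a contradiction. So among any $d+1$ consecutive exponents, some exponent $k$ is bad for no $\sigma$.

For complex $\zeta$, the inequality $|\zeta-1|\ge\epsilon$ implies $|\zeta-1|\ge\frac\epsilon2\max(1,|\zeta|)$. For this $k$ we therefore have $\mathrm N(\mathfrak m_k)\ge(\epsilon/2)^d\theta^k$.

*Step 6: conclusion.* Fix $k_0$ such that $(\epsilon/2)^d\theta^k>k^{2d}$ for all $k\ge k_0$. We claim that, for positive $a,b,c$,
$$c=ab\iff\exists l\ge\max(a,b,c,k_0).\ \bigwedge_{j=0}^d\Psi(l+j,a,b,c).$$
The implication from left to right is Step 4.

For the converse, Step 5 gives $k\in\{l,\dots,l+d\}$ with $\mathrm N(\mathfrak m_k)>k^{2d}$. By Step 4, the integer $ab-c$ lies in $\mathfrak m_k$. The absolute value of its norm is $|ab-c|^d\le k^{2d}$. Every nonzero element of $\mathfrak m_k$ has norm at least $\mathrm N(\mathfrak m_k)$ in absolute value, so $ab=c$. ∎

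### C.3 Proof of Corollary 2

For part 1, the form $f$ has either at least three variables, or exactly two whose coefficients differ in absolute value. Choose two of its variables $z_1$ and $z_2$. If both primed and unprimed variables occur, take $z_1$ unprimed and $z_2$ primed.

Set every other variable of $f$ to $0$, with one exception. If the coefficients of $z_1$ and $z_2$ have the same absolute value, equate a third variable with $\pm z_1$, choosing the sign that increases the absolute value of the coefficient of $z_1$. The equation $f=0$ now reads $z_2=\lambda z_1$, with $\lambda\in\mathbb Q\setminus\{0,\pm1\}$.

If $f$ has no primed variable, add the equation $x_1'=z_2$. If it has no unprimed variable, add $x_1=z_1$. We obtain a face $L$ and indices $i,j$ such that $L$ implies $x_j'=\lambda x_i$, and $x_i$ takes every rational value on $\operatorname{dom}L$.

Let $L'$ be the face $x_i'=x_j$. For $k\ge1$,
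$$(LL')^k=\{(\mathbf x,\mathbf x')\mid\mathbf x\in\operatorname{dom}L,\ x_i'=\lambda^kx_i\}.$$
These relations are pairwise distinct. By Proposition 1 the signature is not tame, and Theorem 1(2) applies.

For part 2, the faces are the graphs of the matrices in $\mathcal M$. The claim follows from Proposition 1 and Theorem 1. ∎
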